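\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ui}{u^{\mathrm{in}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Gradient estimates for time-harmonic solutions of the Lam\'e system with partially infinite coefficients: sharp rates and exponential blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
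\maketitle

\begin{abstract}
We study elastic waves scattered by two rigid convex inclusions at distance $\ep$ in $\R^3$. For frequencies $1\le\om\le c/\ep$ we bound the local energy uniformly in both parameters. We show that the optimal blow-up rate of the gradient in the gap is then $\ep^{-1}|\ln\ep|^{-1/2}$, which exceeds the static rate. At frequencies of order $1/\ep$ every polynomial bound fails: for two balls and almost every Poisson ratio, a plane wave of unit amplitude can produce a strain of size at least $\exp(c/\sqrt\ep)$.
\end{abstract}

\section{Introduction and main results}

In this paper, we estimate the strain between two nearly touching rigid inclusions when the load is an elastic wave, keeping track of both the distance $\ep$ and the frequency $\om$. The subject goes back to the computations of Babu\v{s}ka, Andersson, Smith and Levin \cite{basl} on the onset of damage in composites. Its basic question is how much a load can be amplified in the narrow region between two inclusions.

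For static loads the answer is known. At finite contrast the gradient stays bounded as $\ep\to0$, by Li and Vogelius \cite{lv} and Li and Nirenberg \cite{ln}. For rigid inclusions, Bao, Li and Li \cite{bll2,bll3} proved the upper bounds $\ep^{-1/2}$ in dimension two and $(\ep|\ln\ep|)^{-1}$ in dimension three. These are the rates found for perfect conductors by Bao, Li and Yin \cite{bly}. Lower bounds and asymptotic formulas are due to Li \cite{li}, Kang and Yu \cite{ky} and Li and Xu \cite{lx}. For cavities and large finite stiffness see Li and Zhang \cite{lz}, and for a survey see \cite{dy}.

For waves, the available estimates concern wavelengths much larger than the inclusions. See Ammari, Davies and Yu \cite{ady} for acoustic resonators, Hu, Li and Liu \cite{hll} for electromagnetic fields, and Li and Xu \cite{hlx} and Li, Xu and Yang \cite{lxy} for hard elastic inclusions. At the other extreme, the high frequency theory of two convex obstacles, begun for the scalar wave equation by Ikawa \cite{ik}, keeps the distance fixed. We know of no earlier estimate that is explicit in both $\ep$ and $\om$ beyond the long wave regime.

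We prove that inertia changes the static answer in two ways. As long as the wavelength is large compared with the \emph{gap}, the strain in the gap obeys a single resonance law. This law contains the static rate and exceeds it by the factor $|\ln\ep|^{1/2}$ at its peaks. When the wavelength is comparable to the gap, waves can be trapped at its narrowest point, and the strain can be exponentially large.

Let $D_1^*\subset\{x_3>0\}$ and $D_2^*\subset\{x_3<0\}$ be bounded convex open sets whose boundaries are smooth, have positive principal curvatures, and contain the origin. Set
$$P_1=-P_2=(0',\ep/2),\qquad D_i=D_i^*+P_i,\qquad \Omega=\R^3\setminus\overline{D_1\cup D_2},$$
and fix $R\ge2$ with $\overline{D_1\cup D_2}\subset B_R$ for all $\ep\le1$. For $|x'|<r_0$ the facing boundaries are the graphs $x_3=\ep/2+h_1(x')$ and $x_3=-\ep/2+h_2(x')$. We write
$$h=h_1-h_2,\qquad Q=\nabla^2h(0')>0,\qquad \delta(x')=\ep+h(x'),$$
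and denote by $\Omega_r$ the region between the two graphs with $|x'|<r$.

The matrix has density $1$ and Lam\'e constants with $\mu>0$, $3\lambda+2\mu>0$. The inclusions have constant densities $\rho_1,\rho_2>0$. Let
$$e(u)=\tfrac12(\nabla u+\nabla u^T),\qquad \sigma(u)=\lambda(\dv u)I+2\mu e(u),\qquad \Lm u=\dv\sigma(u).$$
The wave speeds are $c_p=\sqrt{\lambda+2\mu}$ and $c_s=\sqrt\mu$, and $k_p=\om/c_p$, $k_s=\om/c_s$. An \emph{incident wave} is a solution $\ui$ of $\Lm\ui+\om^2\ui=0$ in $\R^3$. Its \emph{total field} is the unique solution of
\begin{equation}\label{main}
\begin{cases}
\Lm u+\om^2u=0&\mbox{in }\Omega,\\
u|_+=u|_-&\mbox{on }\partial D_1\cup\partial D_2,\\
e(u)=0&\mbox{in }D_1\cup D_2,\\
\int_{\partial D_i}\sigma(u)|_+n\cdot\psi+\om^2\rho_i\int_{D_i}u\cdot\psi=0&i=1,2,\ \psi\in\Psi,\\
u-\ui\mbox{ is outgoing}.
\end{cases}
\end{equation}
Here $n$ is the outer unit normal of $D_i$, and $\Psi$ is the space of rigid displacements. Outgoing means that the pressure and shear parts satisfy the Sommerfeld condition. The fourth line is Newton's law for the inclusions; at $\om=0$ it is the equilibrium condition of \cite{bll3}. Solutions are smooth in $\overline\Omega$. Well-posedness is recalled in Section \ref{sec_app}. We measure waves by
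$$\|u\|_\om=\Big(\int_{B_{R+1}}|\nabla u|^2+\om^2|u|^2\Big)^{1/2}.$$
A \emph{unit plane wave} is $\bp e^{ik_p\theta\cdot x}$ with $\bp=\theta$, or $\bp e^{ik_s\theta\cdot x}$ with $\bp\perp\theta$, where $|\bp|=|\theta|=1$. Its norm is comparable to $\om$ when $\om\ge1$.

In $D_i$ the solution is $\psi_i(x)=t_i+b_i\times(x-P_i)$. Put
$$\bc=(t_1,b_1,t_2,b_2)\in\mathbb C^{12},\qquad \xi=J\bc:=t_1-t_2 .$$
Define the real symmetric mass matrix $M$ by $M\bc\cdot\bar\bc=\sum_i\rho_i\int_{D_i}|\psi_i|^2$, and let
\begin{equation}\label{GS}
\Gamma=JM^{-1}J^T,\qquad S=\frac{2\pi}{\sqrt{\det Q}}\,\mathrm{diag}(\mu,\mu,\lambda+2\mu).
\end{equation}
Both matrices are positive definite and independent of $\ep$. Hence $\Gamma S$ is diagonalizable with positive eigenvalues $\beta_1,\beta_2,\beta_3$. Set
$$\om_j=\sqrt{\beta_j|\ln\ep|},\qquad d_\ep(\om)=\om+\min_{j}|\om^2-\om_j^2| .$$
We call a positive constant \emph{universal} if it depends only on $D_1^*,D_2^*,R,\lambda,\mu,\rho_1,\rho_2$. The letters $C$ and $c$ denote such constants, and $a\lesssim b$ means $a\le Cb$. Throughout, $0<\ep<\ep_0$ for a small universal $\ep_0$.

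\begin{theorem}\label{thm1}
There is a universal $c_0>0$ such that, for $1\le\om\le c_0/\ep$, every solution of \eqref{main} satisfies
\begin{equation}\label{energy}
\|u\|_\om\le C\|\ui\|_\om
\end{equation}
and
\begin{equation}\label{grad}
\|\nabla u\|_{L^\infty(B_R)}\le C\Big(\frac1{\ep\,d_\ep(\om)}+\om^{3/2}\Big)\|\ui\|_\om .
\end{equation}
On $\Omega_{\sqrt\ep}$ the term $\om^{3/2}$ can be replaced by $1$. In particular,
\begin{equation}\label{rate}
\|\nabla u\|_{L^\infty(\Omega_{\sqrt\ep})}\le\frac{C}{\ep|\ln\ep|^{1/2}}\|\ui\|_\om .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
For each $j=1,2,3$ and each small $\ep$, there are a frequency with $|\om-\om_j|\le C$ and an incident wave with $\|\ui\|_\om=1$ such that
$$|e(u)(0)|\ge\frac{c}{\ep|\ln\ep|^{1/2}} .$$
\end{theorem}

\begin{remark}
For fixed $\om$, $d_\ep(\om)$ is comparable to $|\ln\ep|$, and \eqref{grad} gives the rate of \cite{bll3}. At the frequencies $\om_j$ the inclusions oscillate against each other, with the gap acting as a spring. These frequencies are the analogues, at wavelengths short compared with the inclusions, of the logarithmic resonances in \cite{ady,hlx}. For balls with radii $r_i$ and masses $m_i$,
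$$(\beta_1,\beta_2,\beta_3)=\frac{2\pi r_1r_2}{r_1+r_2}\Big(\frac1{m_1}+\frac1{m_2}\Big)\Big(\frac{7\mu}2,\frac{7\mu}2,\lambda+2\mu\Big).$$
\end{remark}

By \eqref{grad}, a unit plane wave with $1\le\om\le c_0/\ep$ produces at most polynomial growth in $1/\ep$. We now turn to larger multiples of $1/\ep$. Let $\kappa=c_p/c_s$, so that $\kappa^2=2(1-\nu)/(1-2\nu)$, where $\nu$ is the Poisson ratio. Consider the condition
\begin{equation}\label{B}
\frac{\kappa m\pi}4<\tan\frac{m\pi(\kappa-1)}2<\infty\qquad\mbox{for some integer }m\ge1 .
\end{equation}
It holds with $m=1$ for all $\frac16\le\nu<\frac13$, and it holds on an open set of Poisson ratios of full measure (Lemma \ref{lem_nu}). In the next theorem, constants may also depend on $m$.

\begin{theorem}\label{thm3}
Assume \eqref{B}.

\emph{(i)} Suppose that $h_1,h_2$ are real analytic near $0'$. Suppose also that both inclusions are invariant under $x_1\mapsto-x_1$ and under the exchange of $x_1$ and $x_2$. For example, they may be any two balls. Then for every small $\ep$ there is a unit plane wave, with frequency
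\begin{equation}\label{cutoff}
|\ep\om-m\pi c_p|\le C\sqrt\ep ,
\end{equation}
whose total field satisfies
\begin{equation}\label{exp}
\|e(u)\|_{L^\infty(\Omega_{\sqrt\ep})}\ge\exp\big(c/\sqrt\ep\,\big).
\end{equation}
Without analyticity, the same holds with $\ep^{-K}$ on the right, for any given $K$ and all $\ep<\ep_0(K)$.

\emph{(ii)} If the inclusions are held fixed, so that $u=0$ in $D_1\cup D_2$ replaces the third and fourth lines of \eqref{main}, then \emph{(i)} holds without any symmetry assumption.

\emph{(iii)} For \eqref{main} with arbitrary $D_1^*,D_2^*$ as above, there are $\om$ satisfying \eqref{cutoff} and $\ui\ne0$ with $\|u\|_\om\ge c\ep^{-1/8}\|\ui\|_\om$. Thus the order $1/\ep$ of the frequency range in \eqref{energy} is optimal for all shapes.
\end{theorem}

\begin{remark}
Condition \eqref{B} says that a clamped layer carries a \emph{backward wave} just below its $m$th pressure cut-off frequency. The local frequency of this wave decreases with the horizontal wavenumber and with the thickness. It therefore has a strict maximum in phase space at the narrowest point, and the wave cannot leave. This mechanism has no scalar counterpart. Backward waves in clamped layers are well known \cite{lrp}, and the long wave equations near their cut-offs were derived by Kaplunov \cite{ka}. Trapping at a thinning of a plate has been studied by formal asymptotics in \cite{krt,pc}. Here we prove that trapping occurs between two inclusions, with exponential accuracy, and that waves coming from infinity excite it.
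\end{remark}

\begin{remark}
The symmetry in (i) ensures that the trapped wave exerts no net force or torque on the inclusions. We do not claim \eqref{exp} for movable inclusions without symmetry. We also do not prove an upper bound matching \eqref{exp}, or treat the null set of Poisson ratios where \eqref{B} fails.
\end{remark}

Section \ref{sec_outline} reduces Theorem \ref{thm1} to Proposition \ref{prop_key}. That proposition is proved in Sections \ref{sec_energy} and \ref{sec_xi}, and the latter section also proves Theorem \ref{thm2}. Section \ref{sec_trap} contains the proof of Theorem \ref{thm3}. Two lemmas on outgoing waves and one on condition \eqref{B} are collected in Section \ref{sec_app}.

\section{Outline of the proof of Theorem \ref{thm1}}\label{sec_outline}

The thickness $\delta$ is comparable to $\ep+|x'|^2$. Since the curvatures are positive and $0\in\partial D_i^*$, we have $x\cdot n\ge c|x|^2$ on $\partial D_i^*$. Hence there is a universal $A\ge1$ such that
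\begin{equation}\label{star}
x\cdot n\ge c|x|^2\ \mbox{ on }\partial\Omega\setminus B_{A\sqrt\ep},\qquad |x\cdot n|\lesssim\ep\ \mbox{ on }\partial\Omega\cap B_{A\sqrt\ep}.
\end{equation}
So the pair of inclusions fails to be star-shaped only in $B_{A\sqrt\ep}$. Below the cut-off frequency, waves cannot propagate in that region. To use this, set
$$\ell=c_1\om^{-1/2},\qquad c_0=c_1^2/A^2,$$
where the small universal constant $c_1$ is fixed in Lemma \ref{lem_neck}. For $1\le\om\le c_0/\ep$ we then have
\begin{equation}\label{ell}
\ell\ge A\sqrt\ep,\qquad \om\delta\lesssim c_1^2\quad\mbox{in }\Omega_{8\ell}.
\end{equation}
We write $\En(u)=\sigma(u):e(\bar u)+\om^2|u|^2$, which is comparable to $|e(u)|^2+\om^2|u|^2$.

\begin{prop}\label{prop_key}
Let $1\le\om\le c_0/\ep$, and let $u$ solve \eqref{main} with $\|\ui\|_\om=1$. Then
\begin{align}
&\|u\|_\om^2+\int_{\partial\Omega}|x|^2\En(u)\le C,\label{k1}\\
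&\Big|\nabla u-\frac{\xi\otimes e_3}{\delta}\Big|\le\frac{C}{\om\sqrt\delta}+C\qquad\mbox{in }\Omega_{4\ell},\label{k2}\\
&\big|(\om^2I-|\ln\ep|\,\Gamma S)\,\xi\big|\le C.\label{k3}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1} by using Proposition \ref{prop_key}]
Normalize $\|\ui\|_\om=1$. Estimate \eqref{k1} gives \eqref{energy} and $|\bc|\lesssim1/\om$. Together with \eqref{k3}, this yields $|\xi|\lesssim1/d_\ep(\om)$. Since $d_\ep(\om)\lesssim\om^2+|\ln\ep|$, considering the cases $\om^2\ge|\ln\ep|$ and $\om^2<|\ln\ep|$ gives
$$\frac1{\om\sqrt\ep}\lesssim\frac1{\ep\, d_\ep(\om)}+1 .$$
By \eqref{k2}, $|\nabla u|\lesssim(\ep d_\ep(\om))^{-1}+1$ in $\Omega_{4\ell}\supset\Omega_{\sqrt\ep}$. As $d_\ep(\om)\ge c|\ln\ep|^{1/2}$, estimate \eqref{rate} follows.

A ball of radius $c/\om$ centered in $(\Omega\cap B_R)\setminus\Omega_{4\ell}$ meets at most one inclusion $D_i$. The rescaled interior and boundary estimates \cite{adn}, applied to $u$ or to $u-\psi_i$, give $|\nabla u|\lesssim\om^{3/2}$ at its center. In the inclusions, $|\nabla u|\lesssim|\bc|$. This proves \eqref{grad}.
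\end{proof}

\section{Estimates of the local energy}\label{sec_energy}

In this section $1\le\om\le c_0/\ep$. Take a cut-off $\chi$ that equals $1$ in $B_R$ and is supported in $B_{R+1}$, and let $w=u-(1-\chi)\ui$. Then $w=u$ in $B_R$, $w$ is outgoing, and
\begin{equation}\label{weq}
\Lm w+\om^2w=-f\quad\mbox{in }\Omega,\qquad \operatorname{supp}f\subset B_{R+1}\setminus B_R,
\end{equation}
where $\|f\|:=\|f\|_{L^2}\lesssim\|\ui\|_\om$. Moreover $w$ satisfies the second, third and fourth lines of \eqref{main}. Set
$$E=\int_{B_{R+3}}|\nabla w|^2+\om^2|w|^2,\qquad\mbox{so that}\qquad \om^2|\bc|^2\lesssim E .$$

\subsection{Estimates in the narrow region}

The first lemma is a frequency-dependent form of the comparison argument of \cite{bll3}. An exponential weight replaces the iteration used there.

\begin{lemma}\label{lem_neck}
If $c_1$ is small, then in $\Omega_{4\ell}$
\begin{equation}\label{neck}
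\Big|\nabla w-\frac{\xi\otimes e_3}\delta\Big|\lesssim\frac{|\bc|}{\sqrt\delta}+E^{1/2},\qquad \om|w|\lesssim E^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let
\begin{equation}\label{z}
z=\frac{x_3+\ep/2-h_2(x')}{\delta(x')},\qquad \tilde w=\psi_2+z(\psi_1-\psi_2),\qquad v=w-\tilde w .
\end{equation}
Then $v$ vanishes on both faces of the gap. We have $\partial_3z=1/\delta$, $|\nabla_{x'}z|\lesssim\delta^{-1/2}$, $|\nabla^2z|\lesssim\delta^{-3/2}$, and $\psi_1-\psi_2=\xi+O(|\bc|\sqrt\delta)$. Therefore $\nabla\tilde w=\xi\otimes e_3/\delta+O(|\bc|\delta^{-1/2})$. By \eqref{ell}, the function $g=(\Lm+\om^2)\tilde w$ satisfies
$$\delta|g|\lesssim|\bc|\delta^{-1/2}+\om|\bc|\qquad\mbox{in }\Omega_{8\ell}.$$

Fix $|x_0'|\le4\ell$ and put $\delta_0=\delta(x_0')$. For a small universal $c$, the part $V$ of the gap with $|x'-x_0'|<c\sqrt{\delta_0}$ lies in $\Omega_{8\ell}$, and $\delta$ is comparable to $\delta_0$ on it. For $0<a<1$ let
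$$\zeta=\big(e^{-a|x'-x_0'|/\delta_0}-e^{-ac/\sqrt{\delta_0}}\big)_+ .$$
Test $\Lm v+\om^2v=-g$ with $\zeta^2\bar v$ and take real parts. The first Korn inequality for $\zeta v\in H^1_0(V)$ gives
$$\mu\int_V|\nabla(\zeta v)|^2\le\om^2\int_V|\zeta v|^2+C\int_V|\nabla\zeta|^2|v|^2+\int_V\zeta^2|g||v| .$$
In $V$ we have $|\nabla\zeta|\le a\delta_0^{-1}(\zeta+e^{-ac/\sqrt{\delta_0}})$ and $\int|\zeta v|^2\lesssim\delta_0^2\int|\nabla(\zeta v)|^2$. Choose $a$ small and then $c_1$ small. Absorbing terms, we obtain
$$\int_V|\nabla(\zeta v)|^2\lesssim\delta_0^5\sup_V|g|^2+\delta_0^{-2}e^{-2ac/\sqrt{\delta_0}}\int_V|v|^2\lesssim\delta_0^5\sup_V|g|^2+\delta_0^3E .$$
On the box $|x'-x_0'|<\delta_0$ we have $\zeta\ge c$ and $|\nabla\zeta|\lesssim1/\delta_0$, so the same bound holds for the integral of $|\nabla v|^2$ over this box. Rescale the box by $\delta_0$ and apply the $W^{2,p}$ estimate with $p>3$. This gives $|\nabla v(x_0',x_3)|\lesssim\delta_0\sup_V|g|+E^{1/2}$, which proves the first inequality. Integrating it in $x_3$ gives $|w|\lesssim|\bc|+\delta E^{1/2}$, and hence the second.
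\end{proof}

\subsection{A Morawetz identity}

We use the dilation multiplier of Morawetz \cite{mo}; for its use in elasticity see \cite{cf}. Put
$$Tw=x\cdot\nabla w+w,\qquad Y=2\re\,\sigma(w)T\bar w-x\big(\sigma(w):e(\bar w)-\om^2|w|^2\big).$$
Differentiation gives
\begin{equation}\label{mor}
\En(w)=\dv Y+2\re f\cdot T\bar w\quad\mbox{in }\Omega,\qquad |Y|\lesssim|x|\big(|\nabla w|^2+\om^2|w|^2\big)+|\nabla w||w| .
\end{equation}
On $\partial D_i$ we have $\nabla w=\nabla\psi_i+q\otimes n$ for some vector $q$, and so $\sigma(w)n\cdot\bar q=\sigma(w):e(\bar w)$. Hence
\begin{equation}\label{morb}
Y\cdot n=(x\cdot n)\,\En(w)+2\re\,\sigma(w)n\cdot T\bar\psi_i\qquad\mbox{on }\partial D_i .
\end{equation}
Note that $T\psi_i$ is again a rigid displacement, so Newton's law applies to the last term.

\begin{prop}\label{prop_res}
We have $E+\int_{\partial\Omega}|x|^2\En(w)\lesssim\|f\|^2$.
\end{prop}

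\begin{proof}
The flux $\Phi=\om\im\int_{\partial B_r}\sigma(w)\frac{x}{|x|}\cdot\bar w$ is independent of $r>R+1$. By Green's formula and Newton's law, it equals $-\om\im\int f\cdot\bar w$. Thus
\begin{equation}\label{flux}
0\le\Phi\le\|f\|E^{1/2}.
\end{equation}
Let $\tau\in(0,1)$, and let $C_\tau$ denote constants that may depend on $\tau$. By Lemma \ref{lem_far}, there is $r\in[R+3,C_\tau]$ with
\begin{equation}\label{far}
r\int_{\partial B_r}|\nabla w|^2+\om^2|w|^2\le C\tau E+C_\tau\Phi .
\end{equation}
Set
$$G=E+\int_{\Omega\cap B_r}\En(w)+\int_{\partial\Omega}|x|^2\En(w).$$

\noindent{\bf STEP 1.} Proof of
\begin{equation}\label{s1}
G\le C\big(\tau E+\om^2|\bc|^2+\|f\|^2\big)+C_\tau\Phi .
\end{equation}
Integrating \eqref{mor} over $\Omega\cap B_r$ and using \eqref{morb}, we get
$$\int_{\Omega\cap B_r}\En(w)+\int_{\partial\Omega}(x\cdot n)\En(w)=\int_{\partial B_r}Y\cdot\frac x{|x|}-2\re\sum_i\int_{\partial D_i}\sigma(w)n\cdot T\bar\psi_i+2\re\int f\cdot T\bar w .$$
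The first term on the right is controlled by \eqref{far}. The second is $O(\om^2|\bc|^2)$ by Newton's law, and the third is $O(\|f\|E^{1/2})$.

On the left we use \eqref{star}. The set $\partial\Omega\cap B_{A\sqrt\ep}$ has area $O(\ep)$, and \eqref{neck} gives $\En(w)\lesssim|\bc|^2\ep^{-2}+E$ on it. Replacing $x\cdot n$ by $|x|^2$ on this set therefore costs $O(|\bc|^2+\ep^2E)$. Finally, Korn's inequality in the ball $B_{R+3}$ gives $E\lesssim\int_{\Omega\cap B_r}\En(w)+\om^2|\bc|^2$. For small $\ep$, \eqref{s1} follows.

\smallskip
\noindent{\bf STEP 2.} We show that a rapidly oscillating inclusion must radiate. Precisely, for $\om\ge C_\tau$,
\begin{equation}\label{s2}
\om^2|\bc|^2\le C\big(\tau G+\|f\|^2\big)+C_\tau\Phi .
\end{equation}
Let $\Sigma=\{y\in\partial D_1: n_3(y)>1/2\}$. This cap stays away from the origin, and the normal rays $x=y+tn(y)$, $t\ge0$, $y\in\Sigma$, do not meet $D_2$. Here $t=t(x)$ is the distance to $D_1$. Let $\kappa_1,\kappa_2$ be the principal curvatures. Given a real scalar or vector function $\alpha_0\in C_c^\infty(\Sigma)$, put
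$$\alpha(x)=\alpha_0(y)\big[(1+\kappa_1(y)t)(1+\kappa_2(y)t)\big]^{-1/2}.$$
Then $|\alpha|\lesssim(1+t)^{-1}$ and $2\nabla t\cdot\nabla\alpha+\alpha\Delta t=0$. Hence $(\Delta+k^2)(\alpha\cos kt)=(\Delta\alpha)\cos kt$ for every $k$. Consider
$$v=k_p^{-1}\nabla(\alpha\cos k_pt)\qquad\mbox{and}\qquad v=k_s^{-1}\nabla\times(\alpha\cos k_st).$$
Both satisfy
$$|\Lm v+\om^2v|\le C_\tau,\qquad |v|+\om^{-1}|\nabla v|\le\frac{C}{1+t}+\frac{C_\tau}\om\qquad\mbox{in }\Omega\cap\overline{B_r}.$$
On $\partial D_1$ we have $|v|\lesssim1/\om$. The traction $\sigma(v)n$ there is $-\om c_p\alpha_0n+O(1)$ in the first case and $-\om c_s\,n\times\alpha_0+O(1)$ in the second. By adding the two types, we can arrange $\sigma(v)n=\om b+O(1)$ for any prescribed $b\in C^\infty_c(\Sigma;\R^3)$.

Green's formula for $w$ and $v$ in $\Omega\cap B_r$ now gives, for $\om\ge C_\tau$,
\begin{align*}
\om\Big|\int_\Sigma b\cdot\psi_1\Big|&\lesssim|\bc|+\frac1\om\int_\Sigma|\sigma(w)|+\|f\|+C_\tau\|w\|_{L^2(\Omega\cap B_r)}+\Big(\int_{\partial B_r}|\nabla w|^2+\om^2|w|^2\Big)^{1/2}\\
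&\lesssim C_\tau\om^{-1}G^{1/2}+\|f\|+(\tau E+C_\tau\Phi)^{1/2}.
\end{align*}
Take $b=\phi\psi$, where $\phi\ge0$ is a fixed nonzero bump function on $\Sigma$ and $\psi$ runs through a basis of $\Psi$. A rigid displacement that vanishes at three non-collinear points is zero, so these six integrals control the coefficients of $\psi_1$. The same argument applies to $D_2$, and \eqref{s2} follows.

Fix $\tau$ small. Then \eqref{flux}, \eqref{s1} and \eqref{s2} prove the proposition for $\om\ge\om_*$, where $\om_*$ is universal.

\smallskip
\noindent{\bf STEP 3.} The case $1\le\om\le\om_*$.

By \eqref{flux} and \eqref{s1}, it suffices to prove $E\lesssim\|f\|^2$ for small $\ep$. If this fails, there are $\ep_k\to0$, frequencies converging to some $\om\in[1,\om_*]$, and solutions $w_k$ with $E_k=1$ and $\|f_k\|\to0$. A subsequence converges to a limit $w$, weakly in $H^1(B_{R+3})$. By interior estimates and Green's representation, it also converges locally smoothly in $|x|>R+1$, and $w$ is outgoing. The flux of $w$ is zero by \eqref{flux}, so $w=0$ for $|x|>R+1$ by Rellich's lemma.

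The exterior of $\overline{D_1^*\cup D_2^*}$ is connected and $w$ is analytic in it, so $w$ vanishes there. In $D_i^*$, $w$ is rigid with zero trace. Thus $w=0$, and $w_k\to0$ in $L^2(B_{R+3})$ and in $C^1$ near $\partial B_{R+3}$. Testing the equation with $\bar w_k$ gives $\int_{B_{R+3}}|e(w_k)|^2\to0$. By Korn's inequality $E_k\to0$, a contradiction.
\end{proof}

Proposition \ref{prop_res} gives \eqref{k1}. Combined with Lemma \ref{lem_neck}, it also gives \eqref{k2}.

\section{Estimates of the relative displacement $\xi$}\label{sec_xi}

\subsection{The force transmitted through the gap}

Let $u$ be as in Proposition \ref{prop_key}. Applying the Cauchy--Schwarz inequality to \eqref{k1} only gives
\begin{equation}\label{crude}
\int_{\partial\Omega\setminus B_\ell}|\sigma(u)|\lesssim(1+\ln\om)^{1/2}.
\end{equation}
To obtain the sharp rate we must remove the logarithm.

\begin{lemma}\label{lem_force}
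We have $\int_{\partial\Omega\setminus B_{2\ell}}|\sigma(u)|\le C$.
\end{lemma}

\begin{proof}
For $2\ell\le r\le R$ let
$$I(r)=\int_{\Omega\cap(B_r\setminus B_{2\ell})}\En(u)+\int_{\partial\Omega\cap(B_r\setminus B_{2\ell})}|x|^2\En(u).$$
Then $I(R)\le C$. For $2\ell\le r\le R/2$, take a cut-off $0\le\chi\le1$ that equals $1$ on $B_r\setminus B_{2\ell}$, is supported in $B_{2r}\setminus B_\ell$, and satisfies $|\nabla\chi|\lesssim1/|x|$. Multiply \eqref{mor} by $\chi$ and integrate. By \eqref{star}, \eqref{ell} and \eqref{morb}, and since $\ell^{-1}\lesssim\om$,
$$I(r)\lesssim\int_{\Omega\cap\operatorname{supp}\nabla\chi}\big(|\nabla u|^2+\om^2|u|^2\big)+|\bc|\int_{\partial\Omega\setminus B_\ell}|\sigma(u)| .$$
The last term is $O(\om^{-1/2})$ by \eqref{crude}. In $\Omega\cap(B_{2\ell}\setminus B_\ell)$ the thickness is comparable to $1/\om$. There the integrand is bounded by \eqref{neck}, and the volume is $O(\om^{-2})$. On the outer shell we apply Korn's inequality in the whole of $B_{2r}\setminus B_r$, inclusions included:
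$$\int_{B_{2r}\setminus B_r}|\nabla u|^2\lesssim\int_{B_{2r}\setminus B_r}|e(u)|^2+r^{-2}|u|^2\lesssim I(2r)-I(r)+|\bc|^2 .$$
Altogether,
$$I(r)\le C\big(I(2r)-I(r)\big)+C\om^{-1/2}.$$
Add $CI(r)$ to both sides and iterate, as in the hole-filling argument. This gives $I(r)\lesssim r^{\vartheta}+\om^{-1/2}\lesssim r^\vartheta$ for a universal $\vartheta\in(0,1)$. Hence
$$\int_{\partial\Omega\cap(B_{2r}\setminus B_r)}|\sigma(u)|\lesssim I(2r)^{1/2}\lesssim r^{\vartheta/2}.$$
We sum over dyadic $r$, and use \eqref{k1} on $\partial\Omega\setminus B_{R/2}$.
\end{proof}

\begin{proof}[Proof of \eqref{k3}]
Let $\psi$ be an element of a fixed basis of $\Psi$, and let $S_0=\mathrm{diag}(\mu,\mu,\lambda+2\mu)$. On $\partial D_1\cap B_{2\ell}$ we have $n=-e_3+O(\sqrt\delta)$. So \eqref{k2} and $|\xi|\lesssim1/\om$ give
$$\sigma(u)n\cdot\psi\,dS=\Big(-\frac{S_0\xi\cdot\psi(P_1)}{\delta}+O(\delta^{-1/2})\Big)dx' .$$
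Since $h=\frac12x'\cdot Qx'+O(|x'|^3)$, the integral of $1/\delta$ over the projection of this set is
$$\frac{2\pi}{\sqrt{\det Q}}|\ln\ep|+O(1+\ln\om).$$
As $|\xi|(1+\ln\om)\le C$, Lemma \ref{lem_force} yields
$$\int_{\partial D_1}\sigma(u)n\cdot\psi=-|\ln\ep|\,S\xi\cdot\psi(P_1)+O(1).$$
The same formula holds on $\partial D_2$, with $P_2$ and the opposite sign. Newton's law becomes
$$\om^2M\bc=|\ln\ep|\,J^TS\xi+O(1).$$
Applying $JM^{-1}$ gives \eqref{k3}. This completes the proof of Proposition \ref{prop_key}.
\end{proof}

\subsection{Optimality}

We introduce the operator behind \eqref{main}. Let $\mathbf H$ be the space of $v\in L^2(\R^3;\mathbb C^3)$ that are rigid in each $D_i$. Give it the inner product $\langle v,w\rangle=\int\rho\,v\cdot\bar w$, where $\rho=1$ in $\Omega$ and $\rho=\rho_i$ in $D_i$. By Korn's inequality, the form
$$\mathbf a(v,w)=\int_\Omega\sigma(v):e(\bar w),\qquad v,w\in\mathbf H\cap H^1(\R^3),$$
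is closed. Let $\mathbf A\ge0$ be the associated self-adjoint operator, and let $m_g$ be the spectral measure of $\sqrt{\mathbf A}$ at $g\in\mathbf H$. For real $g$ with compact support and $\om\ge1$, Lemma \ref{lem_spec} states that $m_g$ has a density, and
\begin{equation}\label{dens}
m_g'(\om)\lesssim\om^2K_g(\om)^2,\qquad K_g(\om):=\sup\big\{|\langle u,g\rangle|:\ u\mbox{ solves \eqref{main}},\ \|\ui\|_\om=1\big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose a real unit vector $l$ with $l^T\Gamma S=\beta_jl^T$. Let $g\in\mathbf H$ vanish in $\Omega$ and have the coefficient vector $M^{-1}J^Tl$ in the inclusions. Then $\langle v,g\rangle=l\cdot\xi(v)$ for all $v\in\mathbf H$. The total mass of $m_g$ is $l\cdot\Gamma l\ge c$. We show that half of it lies near $\om_j$.

Integrating $\partial_3v$ across the gap and using Korn's inequality, we obtain
$$|\ln\ep|\,|\xi(v)|^2\lesssim\int_{\Omega_{r_0}}|\nabla v|^2+|\bc(v)|^2\lesssim\mathbf a(v,v)+\langle v,v\rangle .$$
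By duality, $m_g([0,1])\le2\langle(\mathbf A+1)^{-1}g,g\rangle\lesssim|\ln\ep|^{-1}$.

Next, extend the two rigid displacements that form $g$, and cut them off within distance $\ep/3$ of the inclusions. The resulting $v$ satisfies $\|v-g\|_{\mathbf H}^2\lesssim\ep$ and $\mathbf a(v,v)\lesssim1/\ep$. Thus
$$m_g\big((c_0/\ep,\infty)\big)\lesssim\|v-g\|^2_{\mathbf H}+\ep^2\mathbf a(v,v)\lesssim\ep .$$

For $1\le\om\le c_0/\ep$, \eqref{k3} gives $K_g(\om)\lesssim|\om^2-\om_j^2|^{-1}$. By \eqref{dens}, $m_g'(\om)\lesssim|\om-\om_j|^{-2}$ in this range.

These three bounds show that, for a universal $C_1$ and small $\ep$, the interval $|\om-\om_j|\le C_1$ carries at least half of the mass. By \eqref{dens} again, it contains an $\om$ with $K_g(\om)\ge c/\om$. So some incident wave of norm one has $|\xi|\ge c|\ln\ep|^{-1/2}$. By \eqref{k2}, $|e(u)(0)|\ge|\xi|/(2\ep)-C\ep^{-1/2}$, and the theorem follows.
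\end{proof}

\section{The proof of Theorem \ref{thm3}}\label{sec_trap}

The main step is the construction of a wave that is trapped in the gap up to a very small error.

\begin{prop}\label{prop_quasi}
Assume \eqref{B}, and let $h_1,h_2$ be real analytic near $0'$. For small $\ep$ there are $\hat\om$ satisfying \eqref{cutoff} and a real $U\in H^2(\Omega)\cap H^1_0(\Omega)$, supported in $\overline{\Omega_{\sqrt\ep}}$, such that
\begin{equation}\label{quasi}
\|U\|_{L^2}=1,\qquad\|\Lm U+\hat\om^2U\|_{L^2(\Omega)}\le e^{-c/\sqrt\ep},\qquad\int_{\partial\Omega}|\nabla U|\lesssim\ep^{-3/4}.
\end{equation}
Under the symmetry assumption of Theorem \ref{thm3} (i), $U$ can be chosen so that, in addition,
\begin{equation}\label{noforce}
\int_{\partial D_i}\sigma(U)n\cdot\psi=0,\qquad i=1,2,\quad\psi\in\Psi .
\end{equation}
If $h_1,h_2$ are only smooth, the same holds with $e^{-c/\sqrt\ep}$ replaced by any given power of $\ep$.
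\end{prop}

Exponentially accurate quasimodes are usually obtained by truncating a divergent series at its smallest term, as in \cite{ht}. We instead solve the problem exactly on a space spanned by Hermite functions of degree $O(\ep^{-1/2})$.

\begin{proof}
The proof has five steps.

\smallskip
\noindent{\bf STEP 1.} Rescaling.

Let $\eta=\ep^{1/4}$, $x'=\eta^3y$ and $X=\eta y=x'/\sqrt\ep$, and let $z\in(0,1)$ be as in \eqref{z}. Put $\hat\delta=\delta/\ep=1+\eta^{-4}h(\eta^2X)$. Then
$$\ep\partial_{x_3}=\hat\delta^{-1}\partial_z,\qquad\ep\partial_{x_j}=\eta\partial_{y_j}-\hat\delta^{-1}(\partial_jh_2+z\partial_jh)(\eta^2X)\,\partial_z,\quad j=1,2 .$$
Therefore
\begin{equation}\label{calA}
\mathcal A:=-\ep^2\Lm=\sum_{|\beta|+k\le2}a_{\beta k}(\eta y,\eta,z)\,(\eta\partial_y)^\beta\partial_z^k .
\end{equation}
The real matrices $a_{\beta k}(X,\eta,z)$ are analytic in $(X,\eta)$ near $(0,0)$ and are polynomials of degree at most two in $z$. Their Taylor series give a formal expansion $\mathcal A=\sum_j\eta^jA_j$. Each $A_j$ is a sum of terms $a\,z^ly^\alpha\partial_y^\beta\partial_z^k$ with $l,k\le2$ and $|\alpha|+|\beta|\le j$. By Cauchy's estimates, the norms of the constant matrices $a$ in $A_j$ add up to at most $C^{j+1}$.

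We have $\hat\delta=1+\frac12\eta^2y\cdot Qy+O(\eta^5)$, and the slopes $\partial_jh_i$ are of order $\eta^3$. Writing $u=(u',u_3)$, we find
\begin{align*}
A_0u&=-\mathrm{diag}(\mu,\mu,\lambda+2\mu)\,\partial_z^2u,\\
A_1u&=-(\lambda+\mu)\big(\nabla_y\partial_zu_3,\ \dv_y\partial_zu'\big),\\
A_2u&=-\mu\Delta_yu-(\lambda+\mu)(\nabla_y\dv_yu',0)-(y\cdot Qy)A_0u .
\end{align*}

\noindent{\bf STEP 2.} The effective operator.

Let $s(z)=\sqrt2\sin m\pi z$, $\varphi=se_3$ and $\Lambda_0=(m\pi c_p)^2$. Condition \eqref{B} implies $m\kappa\notin\mathbb Z$. So $\Lambda_0$ is a simple Dirichlet eigenvalue of $A_0$ on $(0,1)$, with eigenfunction $\varphi$. Let $F$ solve
$$\mu F''+\Lambda_0F=-(\lambda+\mu)s',\qquad F(0)=F(1)=0 .$$
For a scalar function $v(y)$ put $Wv=(F\nabla_yv,0)$. Then
\begin{equation}\label{cell}
(A_0-\Lambda_0)Wv+A_1(v\varphi)=0,\qquad A_1Wv+A_2(v\varphi)=(Hv)\varphi+Bv .
\end{equation}
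Here $Bv=-(\lambda+\mu)\big(F'-s\int_0^1F's\big)\Delta_yv\,e_3$ is orthogonal to $\varphi$ for each $y$, and
$$H=-\gamma\Delta_y-\Lambda_0\,y\cdot Qy,\qquad\gamma=\mu-(\lambda+\mu)\int_0^1Fs' .$$

To compute $\gamma$, let $p=m\pi$. Then $F=p^{-2}(Z-s')$, where
$$Z(z)=\sqrt2\,p\,\frac{\sin\kappa p(1-z)+(-1)^m\sin\kappa pz}{\sin\kappa p}.$$
Integration by parts gives
$$p^2(1-\kappa^2)\int_0^1Zs'=\big[Z's'\big]_0^1=-4\kappa p^3\tan\frac{p(\kappa-1)}2 .$$
Since $\int_0^1s'^2=p^2$ and $\lambda+\mu=\mu(\kappa^2-1)$, we obtain
\begin{equation}\label{gamma}
\gamma=(\lambda+2\mu)\Big(1-\frac4{\kappa m\pi}\tan\frac{m\pi(\kappa-1)}2\Big).
\end{equation}
Thus $\gamma<0$ by \eqref{B}, and $-H$ is a harmonic oscillator.

Choose the $y$ axes so that $Q$ is diagonal. The eigenfunctions of $H$ are then products of scaled Hermite functions with indices $(n_1,n_2)$. Let $\Nn$ be the operator that multiplies such a product by its \emph{level} $n_1+n_2$. In the general case, let $v_0$ be the normalized eigenfunction of level zero.

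In the symmetric case, $Q$ is a multiple of the identity. The symmetry group of the square acts by $u\mapsto gu(g^{-1}y,z)$. This action commutes with $\mathcal A$, hence with every $A_j$, and it commutes with $\Nn$. The maps $v\mapsto v\varphi$, $W$ and $B$ are equivariant. We then work throughout in the class of functions and fields on which the group acts as it does on $y_1^2-y_2^2$. In this case $v_0$ is the normalized eigenfunction of level two, a Gaussian times $y_1^2-y_2^2$. All other eigenfunctions in the class have level at least four.

In both cases $Hv_0=\tau_0v_0$, and $|H-\tau_0|\ge c(\Nn+1)$ on the orthogonal complement of $v_0$ in the class.

\smallskip
\noindent{\bf STEP 3.} The truncated problem.

Let $\varrho>0$ be a small constant to be fixed, and put $N=\lfloor\varrho\eta^{-2}\rfloor$. Let $\Pi_N$ be the projection onto levels at most $N$. We use the weighted norms
$$|u|_k=\|e^{\Nn}u\|_{L^2(\R^2_y;H^k(0,1))},\qquad |v|_*=\|(\Nn+1)e^{\Nn}v\|_{L^2(\R^2)}.$$
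The operators $y_j$ and $\partial_{y_j}$ are linear combinations of creation and annihilation operators. A product of at most $j$ creation and annihilation operators shifts the level by a fixed amount, of modulus at most $j$. Its norm on level $n$ is at most $(n+j)^{j/2}$. Consequently
\begin{equation}\label{Aj}
|A_ju|_0\le C^{j}\,|(\Nn+j)^{j/2}u|_2,\qquad j\ge1 .
\end{equation}
Set $A^N=\sum_{j\le N}\eta^jA_j=A_0+\eta A_1+\eta^2A_2+\eta^2\tilde A$. For $n\le N+1$ and $3\le j\le N$,
$$\eta^{j-2}(n+j)^{j/2}\le j(n+1)(3\varrho)^{(j-2)/2}.$$
So for small $\varrho$ and for $u$ of level at most $N+1$,
\begin{equation}\label{tildeA}
|\tilde Au|_0\lesssim\sqrt\varrho\;|(\Nn+1)u|_2 .
\end{equation}

We look for real $\tau$, $v$ and $q$, and set
$$u=v\varphi+\eta Wv+\eta^2q,\qquad\Lambda=\Lambda_0+\eta^2\tau .$$
Here $v$ and $q$ have level at most $N$, and $q(y,\cdot)\in H^2\cap H^1_0(0,1)$ is orthogonal to $\varphi$ for each $y$. By \eqref{cell},
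\begin{equation}\label{resid}
\eta^{-2}(A^N-\Lambda)u=(A_0-\Lambda_0)q+Bv+\big((H-\tau)v\big)\varphi+\mathcal R,
\end{equation}
where
$$\mathcal R=\eta A_1q+(A_2-\tau)(\eta Wv+\eta^2q)+\tilde Au .$$
Since $\eta^2N\le\varrho$,
\begin{equation}\label{small}
|(\Nn+1)(\eta Wv+\eta^2q)|_2+|\eta A_1q|_0\lesssim\sqrt\varrho\,\big(|v|_*+|q|_2\big).
\end{equation}
Together with \eqref{Aj} and \eqref{tildeA}, this gives $|\mathcal R|_0\lesssim\sqrt\varrho\,(|v|_*+|q|_2)$ for bounded $\tau$.

Let $q_0=-(A_0-\Lambda_0)^{-1}Bv_0$, which has level at most four. Write
$$(v,\tau,q)=(v_0,\tau_0,q_0)+(v_1,\tau_1,q_1),\qquad v_1\perp v_0,$$
and give $(v_1,\tau_1,q_1)$ the norm $|v_1|_*+|\tau_1|+|q_1|_2$. By \eqref{resid}, the equation $\Pi_N(A^N-\Lambda)u=0$ reads
\begin{equation}\label{fix}
(A_0-\Lambda_0)q_1+\Pi_NBv_1+\big((H-\tau_0)v_1-\tau_1v_0\big)\varphi=\tau_1v_1\varphi-\Pi_N\mathcal R .
\end{equation}
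The left side is an isomorphism onto the fields of level at most $N$, with the norm $|\cdot|_0$, and its inverse is bounded independently of $N$. Indeed, the $\varphi$ component is diagonal in the Hermite basis and determines $(v_1,\tau_1)$. The orthogonal component then determines $q_1$.

On the ball of radius $r\le1$, the right side of \eqref{fix} has norm at most $C(r^2+\sqrt\varrho)$ and Lipschitz constant at most $C(r+\sqrt\varrho)$. For small $\varrho$, the contraction principle gives a solution of norm $O(\sqrt\varrho)$. By \eqref{small}, it satisfies
$$|\tau|\le C,\qquad\|u\|_{L^2}\ge\tfrac12,\qquad|(\Nn+1)u|_2\le C .$$
The field $(A^N-\Lambda)u$ is bounded in $|\cdot|_0$ by \eqref{resid}, and it contains only levels greater than $N$. Removing the weight, we conclude that
\begin{equation}\label{trunc}
\|(A^N-\Lambda)u\|_{L^2}\lesssim e^{-N}.
\end{equation}

\noindent{\bf STEP 4.} Localization.

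Fix $r_1\in(0,1)$, independent of $\varrho$, with the following property: for $|X|\le r_1$ and $\eta\le r_1$, truncating the Taylor series of $a_{\beta k}$ at degree $N-|\beta|$ produces an error $O(2^{-N})$. Then
$$\|(\mathcal A-A^N)u\|_{L^2(|X|<r_1)}\lesssim2^{-N}.$$
The bound on creation and annihilation operators also gives, for $|\beta|+k\le2$,
$$\|(\eta\partial_y)^\beta\partial_z^ku\|_{L^2(|X|>r_1/2)}\le\Big(\frac2{r_1}\Big)^N\big\||\eta y|^N(\eta\partial_y)^\beta\partial_z^ku\big\|_{L^2}\lesssim\Big(\frac{C\sqrt\varrho}{r_1}\Big)^N .$$
We now fix $\varrho$ so small that the right side is at most $e^{-N}$. Let $\chi(X)$ be a radial cut-off that equals $1$ for $|X|\le r_1/2$ and is supported in $|X|<r_1$. The last two estimates and \eqref{trunc} give
$$\|(\mathcal A-\Lambda)(\chi u)\|_{L^2}\lesssim2^{-N},\qquad\|\chi u\|_{L^2}\ge\tfrac14 .$$

Let $\hat\om=\sqrt\Lambda/\ep$, which satisfies \eqref{cutoff}. Let $U$ be $\chi u$, written in the variable $x$ and normalized in $L^2$. Since $dx=\eta^6\ep\,\hat\delta\,dy\,dz$, the normalizing factor is comparable to $\ep^{-5/4}$. As $N\ge c/\sqrt\ep$, the second statement in \eqref{quasi} follows.

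The bound $|(\Nn+1)u|_2\le C$ controls the $L^1(\R^2_y)$ norm of $\partial_zu$ at $z=0$ and $z=1$. Since $U$ vanishes on $\partial\Omega$,
$$\int_{\partial\Omega}|\nabla U|\lesssim\ep^{-5/4}\ep^{-1}\eta^6=\ep^{-3/4}.$$

In the symmetric case, let $\mathcal T$ be the action on vector fields of the quarter turn about the $x_3$ axis. Then $\mathcal TU=-U$. So the functional in \eqref{noforce} vanishes on $(I+\mathcal T)\Psi$. The eigenvalues of $\mathcal T$ on $\Psi$ are $1$ and $\pm i$, hence $(I+\mathcal T)\Psi=\Psi$. This proves \eqref{noforce}.

\smallskip
\noindent{\bf STEP 5.} Smooth boundaries.

Construct $\chi u$ for the Taylor polynomials of $h_1,h_2$ of degree $K\ge2$, which inherit any symmetry. Transfer it to $\Omega$ by the true coordinates $(y,z)$. For $|X|\le1$, the coefficients in \eqref{calA} for the two geometries differ by $O(\eta^{2K-2})$. So the error in \eqref{quasi} is $O(\ep^{(K-5)/2})$, and $K$ is arbitrary.
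\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Extend $U$ by zero to the inclusions. By Green's formula it lies in the domain of $\mathbf A$. We have $\mathbf AU=-\Lm U$ in $\Omega$, while in $D_i$ the field $\mathbf AU$ is the rigid displacement that represents $\psi\mapsto-\int_{\partial D_i}\sigma(U)n\cdot\psi$. In case (ii) we use instead the Dirichlet operator on $\mathbf H=L^2(\Omega)$. Thus
$$\|(\mathbf A-\hat\om^2)U\|_{\mathbf H}\le\varsigma .$$
In cases (i) and (ii), $\varsigma=e^{-c/\sqrt\ep}$, or an arbitrarily high power of $\ep$ for smooth boundaries. In case (iii), $\varsigma=C\ep^{-3/4}$.

By the spectral theorem, the interval $|\om^2-\hat\om^2|\le2\varsigma$ has $m_U$-measure at least $3/4$. Its length is $O(\varsigma\ep)$. It therefore contains a frequency $\om$, which satisfies \eqref{cutoff}, with
\begin{equation}\label{big}
m_U'(\om)\ge\frac{c}{\varsigma\ep}.
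\end{equation}

In cases (i) and (ii), \eqref{big} and formula \eqref{planch} below give a unit plane wave whose total field satisfies $|\langle u,U\rangle|^2\ge c\ep/\varsigma$. Test the equation for $u$ with $U$. Since $\mathbf a(U,U)\lesssim\ep^{-2}$,
$$\om^2|\langle u,U\rangle|=\Big|\int_{\Omega_{\sqrt\ep}}\sigma(u):e(U)\Big|\lesssim\ep^{-1}\|e(u)\|_{L^2(\Omega_{\sqrt\ep})}.$$
Hence $\|e(u)\|_{L^2(\Omega_{\sqrt\ep})}\ge c(\varsigma\ep)^{-1/2}$. This proves (i) and (ii).

In case (iii), \eqref{big} and \eqref{dens} give $\om K_U(\om)\ge c\ep^{-1/8}$. Since $\om|\langle u,U\rangle|\le\|u\|_\om$, the assertion follows.
\end{proof}

\section{Appendix: Lemmas on outgoing waves and on the Poisson ratio}\label{sec_app}

We use the following classical facts \cite{ku,le}. Outside a ball, an outgoing solution splits as $w=w_p+w_s$, where $w_p=-k_p^{-2}\nabla\dv w$. Each part solves the Helmholtz equation with its own wavenumber. With $r=|x|$ and $\hat x=x/r$,
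$$w_*=e^{ik_*r}\big(r^{-1}F_*(\hat x)+O(r^{-2})\big),\qquad *=p,s,$$
where $F_p\parallel\hat x$ and $F_s\perp\hat x$, and the expansion may be differentiated. The flux is
\begin{equation}\label{Phi}
\Phi=\om^2\big(c_p\|F_p\|^2_{L^2(\mathbb S^2)}+c_s\|F_s\|_{L^2(\mathbb S^2)}^2\big).
\end{equation}
Rellich's lemma says that $w$ vanishes outside the ball if $\Phi=0$.

For fixed $\ep$, problem \eqref{main} is treated like the exterior Dirichlet problem. Reduced to a ball, it satisfies a G{\aa}rding inequality and is Fredholm of index zero. Uniqueness follows from Rellich's lemma and analyticity, because a rigid displacement with zero trace is zero. The usual compactness argument then gives the limiting absorption principle. That is, for compactly supported $g\in\mathbf H$, the limit $(\mathbf A-\om^2-i0)^{-1}g$ exists in $H^1_{\rm loc}$, locally uniformly in $\om>0$, and is the outgoing solution with source $g$.

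\begin{lemma}\label{lem_far}
Let $\om\ge1$, and let $w$ be an outgoing solution of $\Lm w+\om^2w=0$ in $|x|>R+1$. Suppose that $\int_{B_{R+3}\setminus B_{R+1}}|\nabla w|^2+\om^2|w|^2\le E$. Then for each $\tau\in(0,1)$, estimate \eqref{far} holds for some $r\in[R+3,(R+3)e^{1/\tau}]$.
\end{lemma}

\begin{proof}
We use the multiplier of Morawetz and Ludwig \cite{ml}. Let $v$ be a component of $\chi w_*$, where $\chi=0$ in $B_{R+3/2}$ and $\chi=1$ outside $B_{R+2}$. Let $k=k_*$ and $g=-(\Delta+k^2)v$. Interior estimates give $\|\nabla^jw\|_{L^2(B_{R+2}\setminus B_{R+3/2})}\lesssim\om^{j-1}E^{1/2}$ for $j\le3$. Hence $\|g\|_{L^2}\lesssim E^{1/2}$.

The function $V=e^{-ikr}v$ satisfies $\Delta V+2ikr^{-1}TV=-e^{-ikr}g$. Multiply by $2T\bar V$, take real parts and integrate. The term containing $k$ on the left drops out. There is no contribution from infinity, since $V=O(r^{-1})$ and $\nabla V=O(r^{-2})$. By Hardy's inequality,
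$$\int_{\R^3}|\nabla V|^2=2\re\int e^{-ikr}g\,T\bar V\lesssim\|g\|_{L^2}\|\nabla V\|_{L^2}.$$
Therefore $I(r)=\sum_{*}\int_{\partial B_r}|\nabla w_*-ik_*w_*\otimes\hat x|^2$ satisfies $\int_{R+2}^\infty I(r)\,dr\lesssim E$. It follows that $rI(r)\lesssim\tau E$ for some $r$ in the stated interval. Finally,
$$k_*^2\int_{\partial B_r}|w_*|^2\le2k_*\im\int_{\partial B_r}\partial_rw_*\cdot\bar w_*+I(r)=2k_*^2\|F_*\|^2_{L^2(\mathbb S^2)}+I(r).$$
Together with \eqref{Phi}, this proves \eqref{far}.
\end{proof}

The next lemma is the Plancherel formula for distorted plane waves. For $\theta\in\mathbb S^2$, let $\bp$ run through an orthonormal basis that contains $\theta$. Let $c_\bp=c_p$ if $\bp=\theta$, and $c_\bp=c_s$ otherwise. Denote by $u_{\theta,\bp}$ the total field of $\bp e^{i\om\theta\cdot x/c_\bp}$.

\begin{lemma}\label{lem_spec}
Let $g\in\mathbf H$ be real and compactly supported. On $(0,\infty)$ the measure $m_g$ has the density
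\begin{equation}\label{planch}
m_g'(\om)=\frac{\om^2}{(2\pi)^3}\int_{\mathbb S^2}\sum_\bp c_\bp^{-3}\,|\langle u_{\theta,\bp},g\rangle|^2\,d\theta ,
\end{equation}
and \eqref{dens} holds for $\om\ge1$. The same is true for fixed inclusions.
\end{lemma}

\begin{proof}
Let $w=(\mathbf A-\om^2-i0)^{-1}g$, and let $\Phi$ be its flux. By Stone's formula and Green's formula,
$$m_g'(\om)=\frac{2\om}\pi\im\langle w,g\rangle=\frac2\pi\Phi .$$
Apply Green's formula to $w$ and $u_{\theta,\bp}$ in a large ball. The terms on the inclusions cancel by Newton's law, and the pairing of two outgoing fields vanishes. What remains is the reciprocity relation
$$(F_p+F_s)(-\theta)\cdot\bp=\frac{1}{4\pi c_\bp^2}\langle u_{\theta,\bp},g\rangle .$$
With \eqref{Phi}, this gives \eqref{planch}.

Now consider the incident wave
$$\ui(x)=\int_{\mathbb S^2}\sum_\bp\overline{\langle u_{\theta,\bp},g\rangle}\;\bp\,e^{i\om\theta\cdot x/c_\bp}\,d\theta ,$$
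and let $L^2_g=\int_{\mathbb S^2}\sum_\bp|\langle u_{\theta,\bp},g\rangle|^2d\theta$. Its total field satisfies $\langle u,g\rangle=L_g^2$. The estimate of Agmon and H\"ormander \cite{ah},
$$\Big\|\int_{\mathbb S^2}e^{ik\theta\cdot x}F(\theta)\,d\theta\Big\|_{L^2(B_{R+1})}\lesssim k^{-1}\|F\|_{L^2(\mathbb S^2)},$$
gives $\|\ui\|_\om\lesssim L_g$. Hence $L_g\lesssim K_g(\om)$, and \eqref{dens} follows from \eqref{planch}.
\end{proof}

\begin{lemma}\label{lem_nu}
The set of $\kappa>1$ satisfying \eqref{B} is open, and its complement has measure zero. It contains $[\sqrt{5/2},2)$, which corresponds to $\frac16\le\nu<\frac13$.
\end{lemma}

\begin{proof}
Openness is clear. The function $\tan\frac{\pi(\kappa-1)}2-\frac{\pi\kappa}4$ is increasing on $(1,2)$. At $\kappa=\sqrt{5/2}$ its first term exceeds $1.29$, and $\pi\kappa/4<1.25$. This proves the last assertion.

Let $\kappa$ be irrational. Two consecutive convergents of a continued fraction cannot both have even numerators. So there are infinitely many fractions $j/m$ with $j$ odd and $|\kappa-1-j/m|<m^{-2}$. If $\kappa'-1=j/m-t/m^2$, then
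$$\tan\frac{m\pi(\kappa'-1)}2=\cot\frac{\pi t}{2m}.$$
This exceeds $\kappa'm\pi/4$ for $0<t<t_0$, where $t_0>0$ depends only on $\kappa$. Thus \eqref{B} holds on an interval of length $t_0m^{-2}$ within distance $(1+t_0)m^{-2}$ of $\kappa$, for arbitrarily large $m$. So $\kappa$ is not a density point of the set where \eqref{B} fails. By Lebesgue's density theorem, that set is null.
\end{proof}

\end{document}
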